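\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\sm}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\hat{\varphi}}

\begin{document}

\title[A direct proof of the partial crossed product model]
{A direct proof that $C^*$-algebras of generalized Boolean dynamical systems are partial crossed products}
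\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Castro and Kang that the $C^*$-algebra of any generalized Boolean dynamical system is the crossed product by a partial action of a free group on its boundary path space. The proof works directly with the defining relations, and needs no inverse semigroups, groupoids or uniqueness theorems. We also recover their groupoid isomorphism and their converse theorem for partial actions on Stone spaces.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} have been generalized in many directions, among them the $C^*$-algebras of labeled graphs \cite{BP} and of Boolean dynamical systems \cite{COP}. Carlsen and Kang \cite{CaK} introduced generalized Boolean dynamical systems $(\CB,\CL,\theta,\CI_a)$ as a common setting for these two constructions. De Castro and Kang attached to such a system a boundary path space $\partial E$ \cite{CasK1} and a partial action $\vp$ on $\partial E$ of the free group $\F$ on $\CL$, and they proved in \cite[Corollary 4.5]{CasK2} that
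\begin{equation}\label{eq:main}
C^*(\CB,\CL,\theta,\CI_a)\cong C_0(\partial E)\rtimes_{\hvp}\F .
\end{equation}

Their proof is a chain of identifications. In \cite{CasK1} the tight filters of an inverse semigroup are classified, the left side of \eqref{eq:main} is shown to be the $C^*$-algebra of the tight groupoid, and this groupoid is identified with the Renault--Deaconu groupoid of $\partial E$. In \cite{CasK2} the latter is identified with the transformation groupoid of $\vp$, and a theorem of Abadie \cite{A} completes the argument. A second route, indicated in \cite[Remark 4.6]{CasK2}, is to check the relations in the crossed product and apply the gauge-invariant uniqueness theorem. Zhang's more recent proof of the algebraic analogue \cite{Z} uses the inverse semigroup and a graded uniqueness theorem.

Our goal is to prove \eqref{eq:main} from the definitions, for arbitrary systems and with the same space, action and isomorphism. We assume only Stone duality, Gelfand duality and basic $C^*$-algebra theory. Two observations keep the proof short. First, a character $\chi$ of the diagonal subalgebra with $\chi(ss^*)=1$ for a generator $s$ can be shifted to the character $\chi(s\,\cdot\,s^*)$, and repeating this step spells out a boundary path. This identifies the diagonal with $C_0(\partial E)$, and proves at the same time that $\partial E$ is locally compact and that its cylinder sets are compact. Second, the resulting representation of the crossed product is injective on each homogeneous subspace. The defining relations are homogeneous, so they hold in the crossed product with no computation, and this gives the inverse map.

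The plan of finding a commutative subalgebra on which the generators implement a partial action goes back to Quigg and Raeburn \cite{QR}, Exel and Laca \cite{EL}, and Exel, Laca and Quigg \cite{ELQ}. The analogues of \eqref{eq:main} for graphs and labeled spaces are in \cite{CL} and \cite{CW}. The spectrum of the diagonal was computed by Webster for graphs \cite{W}, by Boava, de Castro and Mortari for labeled spaces \cite{BCM}, and by Kang in the present setting \cite[Section 3]{K}. Thus the statement of Proposition \ref{prop:spectrum} is known. Kang's treatment builds on \cite{CasK1,CasK2} and orthogonalizes finite families of projections, whereas we obtain the proposition first and deduce \eqref{eq:main} from it.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:space} we identify $\partial E$ with the spectrum of the diagonal (Proposition \ref{prop:spectrum}) and obtain the partial action (Proposition \ref{prop:action}). In Section \ref{sec:iso} we prove \eqref{eq:main} (Theorem \ref{thm:main}). Section \ref{sec:further}, which is not needed for \eqref{eq:main}, contains brief proofs of the groupoid isomorphism and the converse theorem of \cite{CasK2} (Theorems \ref{thm:groupoid} and \ref{thm:converse}).

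\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean algebras}
Boolean algebras need not be unital, and no countability assumptions are made. The Stone dual $\widehat\CB$ of a Boolean algebra $\CB$ is the locally compact Hausdorff space of its ultrafilters. Its compact open subsets are the sets $Z(A)=\{\xi:A\in\xi\}$ for $A\in\CB$, and they form a basis. Passing to characteristic functions identifies $\widehat\CB\cup\{\emptyset\}$ with the space of Boolean homomorphisms $\CB\to\{0,1\}$. Under pointwise convergence, this is the one-point compactification of $\widehat\CB$, the point $\emptyset$ being isolated when $\CB$ is unital.

\subsection{Generalized Boolean dynamical systems}
A \emph{generalized Boolean dynamical system} $(\CB,\CL,\theta,\CI_a)$ consists of a Boolean algebra $\CB$, a set $\CL$ and, for each $a\in\CL$, a Boolean homomorphism $\theta_a:\CB\to\CB$ and an ideal $\CI_a$ of $\CB$ containing $\theta_a(\CB)$. Put $\Delta_A=\{a\in\CL:\theta_a(A)\neq\emptyset\}$. An element $A\in\CB$ is \emph{regular} if $\Delta_B$ is finite and nonempty whenever $\emptyset\ne B\subseteq A$.

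\begin{dfn}[\cite{CaK}]\label{def:algebra}
The algebra $\CA=C^*(\CB,\CL,\theta,\CI_a)$ is the universal $C^*$-algebra generated by projections $p_A$ ($A\in\CB$) and partial isometries $s_{a,B}$ ($a\in\CL$, $B\in\CI_a$) subject to
\begin{enumerate}
\item[(i)] $p_\emptyset=0$, $p_{A\cap A'}=p_Ap_{A'}$ and $p_{A\cup A'}=p_A+p_{A'}-p_{A\cap A'}$;
\item[(ii)] $p_As_{a,B}=s_{a,B}p_{\theta_a(A)}$;
\item[(iii)] $s_{a,B}^*s_{b,C}=\dt_{a,b}\,p_{B\cap C}$;
\item[(iv)] $p_A=\sum_{a\in\Delta_A}s_{a,\theta_a(A)}s_{a,\theta_a(A)}^*$ for regular $A$.
\end{enumerate}
\end{dfn}

If $x=s_{a,B}p_A-s_{a,A\cap B}$, then $x^*x=0$ by (i) and (iii). Hence
\begin{equation}\label{eq:restrict}
s_{a,B}p_A=s_{a,A\cap B}.
\end{equation}

\subsection{Partial actions}\label{sub:partial}
Our reference is \cite{E}. Partial maps are composed on the largest possible domain. A \emph{partial action} of a group $G$ with identity $e$ on a locally compact Hausdorff space $X$ is a family of homeomorphisms $\vp_t:U_{t^{-1}}\to U_t$ between open subsets of $X$ such that $\vp_e=\mathrm{id}_X$ and $\vp_{tu}$ extends $\vp_t\circ\vp_u$. We regard $C_0(U_t)$ as an ideal of $C_0(X)$ and put $\hvp_t(f)=f\circ\vp_{t^{-1}}\in C_0(U_t)$ for $f\in C_0(U_{t^{-1}})$. The crossed product $C_0(X)\rtimes_{\hvp}G$ is the enveloping $C^*$-algebra of $\bigoplus_{t}C_0(U_t)\dt_t$, with the operations
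\[
(f\dt_t)(g\dt_u)=\hvp_t\big(\hvp_{t^{-1}}(f)g\big)\dt_{tu},\qquad
(f\dt_t)^*=\hvp_{t^{-1}}(\bar f)\dt_{t^{-1}}.
\]

Let $\F$ be the free group on $\CL$. Given homeomorphisms $\vp_a$ ($a\in\CL$) between open subsets of $X$, put $\vp_{a^{-1}}=\vp_a^{-1}$ and $\vp_t=\vp_{x_1}\circ\cdots\circ\vp_{x_n}$ for a reduced word $t=x_1\cdots x_n$. This is a partial action, because deleting a factor $\vp_x\circ\vp_{x^{-1}}$ from a composition can only extend it. The partial actions of this form are called \emph{semi-saturated}. A partial action of $\F$ is \emph{orthogonal} if the sets $U_a$, $a\in\CL$, are pairwise disjoint.

\section{The boundary path space and the diagonal subalgebra}\label{sec:space}

Fix a generalized Boolean dynamical system $(\CB,\CL,\theta,\CI_a)$. In this section we recall the space $\partial E$, show that it is the spectrum of a subalgebra of $\CA$, and define the partial action.

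\subsection{The space $\partial E$}
Give $\CL$ the discrete topology and put
\[
E^0=\widehat\CB,\qquad F^0=E^0\cup\{\emptyset\},\qquad
E^1=\{(a,\xi)\in\CL\times E^0:\xi\cap\CI_a\ne\emptyset\}.
\]
Define continuous maps $d:E^1\to E^0$ and $r:E^1\to F^0$ by
\[
d(a,\xi)=\xi,\qquad r(a,\xi)=\{A\in\CB:\theta_a(A)\in\xi\}.
\]
This is the topological correspondence of \cite{CasK1,CasK2}. There the edge $(a,\xi)$ is written $e^a_\eta$ with $\eta=\xi\cap\CI_a$, which amounts to the usual identification of $\widehat{\CI_a}$ with an open subset of $\widehat\CB$.

A \emph{path} of length $|\mu|\in\{1,2,\dots,\infty\}$ is a sequence of $|\mu|$ edges $\mu_i=(a_i,\xi_i)$ with $d(\mu_i)=r(\mu_{i+1})$. Its \emph{label} is $a_1a_2\cdots$ and its range is $\xi_0=r(\mu):=r(\mu_1)$. If it is finite, we put $d(\mu)=\xi_{|\mu|}$. A vertex $\xi_0\in E^0$ is a path of length $0$ with $r(\xi_0)=d(\xi_0)=\xi_0$. For $1\le k<\infty$ the paths of length $k$ form a closed subspace $E^k$ of $(E^1)^k$, and $E^*$ denotes the topological disjoint union of $E^0,E^1,E^2,\dots$. A vertex is \emph{regular} if it is an interior point of $\overline{r(E^1)}$ and has a neighborhood whose preimage in $E^1$ under $r$ is compact. Otherwise it is \emph{singular}.

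\begin{dfn}[{\cite[Definition 7.5]{CasK1}}]
The \emph{boundary path space} $\partial E$ consists of the infinite paths and the finite paths $\mu$ with $d(\mu)$ singular. For $S\subseteq E^*$, let $\CZ(S)$ be the set of boundary paths with an initial segment in $S$, where $r(\mu)$ counts as an initial segment of $\mu$ if it lies in $E^0$. The topology of $\partial E$ is generated by the sets $\CZ(U)\setminus\CZ(K)$, with $U\subseteq E^*$ open and $K\subseteq E^*$ compact.
\end{dfn}

The next fact is also in \cite[Section 7]{CasK1}.

\begin{lem}\label{lem:regular}
A vertex $\xi$ is regular if and only if it contains a regular element of $\CB$.
\end{lem}

\begin{proof}
The vertex $\xi$ is regular exactly when there is $A\in\xi$ such that $r^{-1}(Z(A))$ is compact and $Z(A)\subseteq\overline{r(E^1)}$. For every $B\in\CB$ we have $r^{-1}(Z(B))=\bigsqcup_{a\in\Delta_B}\{a\}\times Z(\theta_a(B))$. So the first condition says that $\Delta_A$ is finite, and the second that $\Delta_B\neq\emptyset$ whenever $\emptyset\neq B\subseteq A$.
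\end{proof}

A \emph{pattern} of length $k\geq0$ is a string $w=(b_1,C_1)\cdots(b_k,C_k)A$ with $b_i\in\CL$, $C_i\in\CI_{b_i}$ and $A\in\CB$. A path $\mu$, written as above, \emph{matches} $w$ if
\[
|\mu|\ge k,\qquad a_i=b_i\ \text{ and }\ C_i\in\xi_i\quad(1\le i\le k),\qquad A\in\xi_k .
\]
The \emph{cylinder} $\CN(w)$ is the set of boundary paths matching $w$. In particular, $\CN(A)=\{\mu\in\partial E:A\in r(\mu)\}$, and $A\mapsto\CN(A)$ is a Boolean homomorphism.

\begin{lem}\label{lem:topology}
The cylinders cover $\partial E$ and separate its points. The topology of $\partial E$ is the weakest one in which all cylinders are clopen.
\end{lem}

\begin{proof}
Every path matches some pattern, and the patterns it matches determine its length, its label and each $\xi_k$. This is the first assertion.

For $w$ of length $k$, let $E(w)$ be the set of paths in $E^k$ matching $w$. These sets form a basis of compact open sets for $E^*$, and $\CN(w)=\CZ(E(w))$. Hence cylinders are clopen, and $\CZ(U)$ is a union of cylinders when $U$ is open. Now let $K\subseteq E^*$ be compact and $\mu\in\partial E\setminus\CZ(K)$. The initial segments of $\mu$ form a closed subset of $E^*$ disjoint from $K$, so $K$ is covered by finitely many sets $E(w_j)$ containing none of them. Then $\partial E\setminus\bigcup_j\CN(w_j)$ contains $\mu$ and misses $\CZ(K)$. Thus $\CZ(U)\setminus\CZ(K)$ is open in any topology in which the cylinders are clopen.
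\end{proof}

The shift $\sm$ deletes the first edge of a boundary path of positive length, with $\sm(\mu)=d(\mu)$ if $|\mu|=1$. For $a\in\CL$, let $U_a$ be the set of boundary paths whose label begins with $a$, and let $U_{a^{-1}}=\bigcup_{B\in\CI_a}\CN(B)$. Attaching an edge gives a bijection
\[
\vp_a:U_{a^{-1}}\to U_a,\qquad \vp_a(\mu)=(a,r(\mu))\,\mu,
\]
with inverse $\sm|_{U_a}$. Directly from the definitions,
\begin{align}
\vp_a^{-1}(\CN(A))&=\CN(\theta_a(A)),\label{eq:pullback}\\
\CN((b,C)w)&=\vp_b\big(\CN(C)\cap\CN(w)\big).\label{eq:recursion}
\end{align}
For $B\in\CI_a$, we write $\CN(a,B)$ for the cylinder $\CN((a,B)B)=\vp_a(\CN(B))$.

\subsection{The spectrum of the diagonal}
In parallel with \eqref{eq:recursion}, define a self-adjoint element $q_w\in\CA$ for each pattern $w$ by
\[
q_A=p_A,\qquad q_{(b,C)w}=s_{b,C}\,q_w\,s_{b,C}^* .
\]
The \emph{diagonal} $\CD$ is the $C^*$-subalgebra that these elements generate.

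\begin{lem}\label{lem:diagonal}
The algebra $\CD$ is commutative, each map $x\mapsto s_{a,B}xs_{a,B}^*$ is a $*$-endomorphism of $\CD$, and each $q_w$ is a projection.
\end{lem}

\begin{proof}
Let $\CD_n$ be generated by the $q_w$ with $w$ of length at most $n$. By (i), $\CD_0$ is commutative. Suppose that $\CD_n$ is commutative and $x,y\in\CD_n$. By (ii), (iii) and \eqref{eq:restrict},
\begin{gather*}
p_A(s_{a,B}xs_{a,B}^*)=s_{a,B}\,p_{\theta_a(A)}x\,s_{a,B}^*=(s_{a,B}xs_{a,B}^*)p_A,\\
(s_{a,B}xs_{a,B}^*)(s_{b,C}ys_{b,C}^*)=\dt_{a,b}\,s_{a,B\cap C}\,xy\,s_{a,B\cap C}^* .
\end{gather*}
The last expression is unchanged when the two factors are exchanged. So $\CD_{n+1}$ is commutative, and hence so is $\CD$. The second identity now holds for all $x,y\in\CD$, and shows that $x\mapsto s_{a,B}xs_{a,B}^*$ is a $*$-homomorphism on $\CD$. It sends $q_w$ to $q_{(a,B)w}$, which gives the remaining assertions.
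\end{proof}

\begin{prop}\label{prop:spectrum}
The space $\partial E$ is locally compact and Hausdorff, its cylinders are compact, and there is a $*$-isomorphism $\pi:C_0(\partial E)\to\CD$ with $\pi(1_{\CN(w)})=q_w$ for every pattern $w$.
\end{prop}

\begin{proof}
\emph{From paths to characters.} Let $\{\varepsilon_\mu\}$ be the standard basis of $\ell^2(\partial E)$. Let $\lambda(p_A)$ be multiplication by $1_{\CN(A)}$, and let $\lambda(s_{a,B})$ send $\varepsilon_\mu$ to $\varepsilon_{\vp_a(\mu)}$ if $\mu\in\CN(B)$ and to $0$ otherwise. These operators clearly satisfy (i). They satisfy (ii) by \eqref{eq:pullback}, and (iii) because the maps $\vp_a$ are injective with disjoint ranges. If $A$ is regular, then $\CN(A)$ contains no path of length $0$ by Lemma \ref{lem:regular}. Hence $\CN(A)=\bigsqcup_{a\in\Delta_A}\CN(a,\theta_a(A))$ by \eqref{eq:pullback}, which is (iv). So $\lambda$ extends to a representation of $\CA$.

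By \eqref{eq:recursion}, $\lambda(q_w)$ is multiplication by $1_{\CN(w)}$. Thus $\lambda(\CD)$ consists of diagonal operators, and the diagonal entry at $\mu$ is a homomorphism $\chi_\mu:\CD\to\mathbb C$ with
\[
\chi_\mu(q_w)=1_{\CN(w)}(\mu).
\]
The spectrum $\widehat\CD$ has the weakest topology in which the $\{0,1\}$-valued maps $\chi\mapsto\chi(q_w)$ are continuous. So Lemma \ref{lem:topology} says that each $\chi_\mu$ is nonzero and that $\mu\mapsto\chi_\mu$ is a topological embedding of $\partial E$ in $\widehat\CD$. We show that it is onto.

\emph{From characters to paths.} For $\chi\in\widehat\CD$, put $v(\chi)=\{A\in\CB:\chi(p_A)=1\}$, which lies in $F^0$ by (i). There are two cases.

(a) Suppose that $\chi(s_{a,B}s_{a,B}^*)=0$ for all $a$ and $B$. As $q_{(a,B)w}\le s_{a,B}s_{a,B}^*$, the character $\chi$ kills the projections of all patterns of positive length. Since $\chi\ne0$, it follows that $v(\chi)\neq\emptyset$. By (iv), $v(\chi)$ contains no regular element, so it is a singular vertex by Lemma \ref{lem:regular}.

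(b) Otherwise, choose $s=s_{a,B}$ with $\chi(ss^*)=1$ and put $\chi'(x)=\chi(sxs^*)$. By Lemma \ref{lem:diagonal}, $\chi'$ is a character of $\CD$ with $\chi'(p_B)=1$. For $x\in\CD$ we have $\chi(x)=\chi(s(s^*xs)s^*)$. Since $s^*p_As=p_Bp_{\theta_a(A)}$ and $s^*q_{(b,C)w}s=\dt_{a,b}\,p_Bp_Cq_w$, we get
\begin{equation}\label{eq:shift}
\chi(p_A)=\chi'(p_{\theta_a(A)}),\qquad
\chi(q_{(b,C)w})=\dt_{a,b}\,\chi'(p_C)\,\chi'(q_w).
\end{equation}
In particular, $(a,v(\chi'))$ is an edge with range $v(\chi)$.

Start from $\chi_0=\chi$ and put $\chi_{n+1}=\chi_n'$ for as long as (b) applies. The edges produced form a path $\mu$, where $\mu=v(\chi)$ if there are none. The process can stop only in case (a), so $\mu\in\partial E$. We claim that
\[
\chi_n(q_w)=1_{\CN(w)}(\sm^n(\mu))\quad\text{for all finite }n\le|\mu|,
\]
and we argue by induction on the length of $w$. For length $0$ the claim says that $v(\chi_n)=r(\sm^n(\mu))$, which holds by construction. For positive length, both sides vanish if $n=|\mu|$, by (a). If $n<|\mu|$, the claim follows from the induction hypothesis at $n+1$ by comparing \eqref{eq:shift} with \eqref{eq:recursion}. Taking $n=0$ gives $\chi=\chi_\mu$.

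Thus $\partial E\cong\widehat\CD$, and we take for $\pi$ the inverse of the Gelfand transform. The transform $1_{\CN(w)}$ of $q_w$ vanishes at infinity, so $\CN(w)$ is compact.
\end{proof}

\subsection{The partial action}
The sets $U_{a^{-1}}$ and $U_a$ are the directed unions, over $B\in\CI_a$, of the compact open sets $\CN(B)$ and $\CN(a,B)$, respectively.

\begin{prop}\label{prop:action}
Each $\vp_a$ is a homeomorphism. Hence these maps generate a semi-saturated orthogonal partial action $\vp$ of $\F$ on $\partial E$.
\end{prop}

\begin{proof}
By \eqref{eq:pullback} and \eqref{eq:recursion}, the preimage of a cylinder under $\vp_a$ is clopen, so $\vp_a$ is continuous by Lemma \ref{lem:topology}. It therefore maps each compact open set $\CN(B)$, $B\in\CI_a$, homeomorphically onto the open set $\CN(a,B)$. So $\vp_a$ is a homeomorphism and the construction of Section \ref{sub:partial} applies. The sets $U_a$ are disjoint by definition.
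\end{proof}

\begin{remark}\label{rem:same}
This is the action defined by explicit formulas in \cite[Section 3.2]{CasK2}. Indeed, a reduced word containing $a^{-1}b$ acts as the empty map. Every other reduced word is $\af\bt^{-1}$ for words $\af,\bt$ in $\CL$, and it replaces an initial segment labeled $\bt$ by the only possible one labeled $\af$. For $\af=a_1\cdots a_n$, such a segment can be attached to $\nu$ exactly when $r(\nu)$ meets $\theta_{a_n}\circ\cdots\circ\theta_{a_{i+1}}(\CI_{a_i})$ for each $i$. These families increase with $i$, because $\theta_a(\CB)\subseteq\CI_a$. So the condition is that $r(\nu)$ meets the ideal generated by the first family, which is the ideal $\CI_\af$ of \cite{CasK2}.
\end{remark}

\section{The $C^*$-algebra and the partial crossed product are isomorphic}\label{sec:iso}

We now extend $\pi$ to the crossed product and then invert the extension. Represent $\CA$ faithfully on a Hilbert space $H$.

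\begin{lem}\label{lem:extension}
There is a representation $\Psi$ of $C_0(\partial E)\rtimes_{\hvp}\F$ on $H$ which is injective on each subspace $C_0(U_t)\dt_t$ and satisfies
\[
\Psi(f\dt_e)=\pi(f),\qquad \Psi(1_{\CN(a,B)}\dt_a)=s_{a,B}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be a homeomorphism between open subsets of $\partial E$. Say that a bounded operator $S$ \emph{implements} $\rho$ if
\[
S\pi(f)S^*=\pi(f\circ\rho^{-1})\quad\text{and}\quad S^*S\pi(f)=\pi(f)
\qquad\text{for all } f\in C_0(\operatorname{dom}\rho).
\]
In that case $\pi(f)S^*S=\pi(f)$ as well, and with $g=f\circ\rho^{-1}$ we obtain
\begin{equation}\label{eq:cov}
\pi(g)S=S\pi(f),\qquad S^*\pi(g)S=\pi(f),\qquad SS^*\pi(g)=\pi(g)=\pi(g)SS^*.
\end{equation}
So $S^*$ implements $\rho^{-1}$. If also $T$ implements $\tau$, then $TS$ implements $\tau\circ\rho$: the first condition is clear, and for $f\in C_0(\operatorname{dom}(\tau\circ\rho))$ we have $S^*T^*TS\pi(f)=S^*T^*T\pi(g)S=S^*\pi(g)S=\pi(f)$.

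Fix $a\in\CL$. By \eqref{eq:restrict}, the isometries $s_{a,B}|_{p_BH}$, $B\in\CI_a$, combine into an isometry on the closure of the directed union of the spaces $p_BH$. Extending it by zero gives a partial isometry $S_a$ with $S_ap_B=s_{a,B}$ and $S_a^*S_ap_B=p_B$ for $B\in\CI_a$. We have
\[
s_{a,B}\pi(f)s_{a,B}^*=\pi\big(\hvp_a(1_{\CN(B)}f)\big)\qquad\text{for all }f\in C_0(\partial E),
\]
since both sides are $*$-homomorphisms in $f$ and they agree on the generators $1_{\CN(w)}$ by \eqref{eq:recursion}. Every $f\in C_c(U_{a^{-1}})$ is supported in some $\CN(B)$ with $B\in\CI_a$, so by continuity $S_a$ implements $\vp_a$. Put $S_e=1$, $S_{a^{-1}}=S_a^*$ and $S_t=S_{x_1}\cdots S_{x_n}$ for a reduced word $t=x_1\cdots x_n$. Then $S_t^*=S_{t^{-1}}$, and $S_t$ implements $\vp_t$.

Define $\Psi(f\dt_t)=\pi(f)S_t$ and extend linearly. By \eqref{eq:cov}, $\Psi$ preserves adjoints, and
\[
\Psi(f\dt_t)\Psi(g\dt_u)=\pi(h)S_tS_u,\qquad\text{where } h=\hvp_t\big(\hvp_{t^{-1}}(f)g\big)\in C_0(U_t).
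\]
Write $t=t'c$ and $u=c^{-1}u'$, with no cancellation in these two products or in $t'u'$. Since $\vp_t=\vp_{t'}\circ\vp_c$, we have $h=\hvp_{t'}(k)$ for some $k\in C_0(U_{t'^{-1}}\cap U_c)$. By \eqref{eq:cov} again,
\[
\pi(h)S_tS_u=S_{t'}\pi(k)S_cS_c^*S_{u'}=S_{t'}\pi(k)S_{u'}=\pi(h)S_{tu}.
\]
So $\Psi$ is multiplicative and extends to the crossed product. Finally, $\Psi(f\dt_t)S_t^*=\pi(f)$ shows that $\Psi$ is injective on $C_0(U_t)\dt_t$, and $\Psi(1_{\CN(a,B)}\dt_a)=S_a\pi(1_{\CN(B)})=s_{a,B}$.
\end{proof}

\begin{thm}[{\cite[Corollary 4.5 and Remark 4.6]{CasK2}}]\label{thm:main}
For every generalized Boolean dynamical system $(\CB,\CL,\theta,\CI_a)$ there is a $*$-isomorphism
\[
\psi:C^*(\CB,\CL,\theta,\CI_a)\to C_0(\partial E)\rtimes_{\hvp}\F
\]
with $\psi(p_A)=1_{\CN(A)}\dt_e$ and $\psi(s_{a,B})=1_{\CN(a,B)}\dt_a$.
\end{thm}

\begin{proof}
Substitute the projections $1_{\CN(A)}\dt_e$ and the elements $1_{\CN(a,B)}\dt_a$ into (i)--(iv). In each relation the two sides lie in a single subspace $C_0(U_t)\dt_t$, with $t=e$, $a$, $a^{-1}b$ and $e$, respectively. They have the same image under $\Psi$, because the relation holds in $\CA$. So they are equal by Lemma \ref{lem:extension}. By (iii), the elements $1_{\CN(a,B)}\dt_a$ are partial isometries. The universal property of $\CA$ now gives $\psi$. As $\Psi\circ\psi$ fixes the generators of $\CA$, the map $\psi$ is injective.

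For surjectivity, note that $\psi(q_w)$ and $1_{\CN(w)}\dt_e$ both lie in $C_0(\partial E)\dt_e$ and are both sent to $q_w$ by $\Psi$, so they are equal. Hence the range of $\psi$, which is closed, contains $C_0(\partial E)\dt_e$. Next let $t=xu$ be a reduced word with first letter $x$, and let $f\in C_c(U_t)$. Since $U_t\subseteq U_x$, there is $B\in\CI_a$ such that $f$ is supported in $K=\CN(a,B)$ if $x=a$, or in $K=\CN(B)$ if $x=a^{-1}$. Then $1_K\dt_x$ is $\psi(s_{a,B})$ or its adjoint, $\hvp_{x^{-1}}(f)\in C_c(U_u)$, and
\[
f\dt_t=(1_K\dt_x)\big(\hvp_{x^{-1}}(f)\dt_u\big).
\]
By induction on the length of $t$, all such elements $f\dt_t$ are in the range of $\psi$. Their span is dense, so $\psi$ is onto.
\end{proof}

\section{Groupoids and partial actions on Stone spaces}\label{sec:further}

We finish with the two companion theorems of \cite{CasK2}. The first is an instance of a general fact about semi-saturated orthogonal actions, due to Exel and Steinberg \cite{ES}.

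The transformation groupoid $\F\ltimes_\vp\partial E$ is the subspace of $\partial E\times\F\times\partial E$ formed by the triples $(\vp_t(\nu),t,\nu)$. The Renault--Deaconu groupoid $\Gamma(\partial E,\sm)$ consists of the triples $(\mu,k-l,\nu)$ with $\sm^k(\mu)=\sm^l(\nu)$. Its topology is generated by the sets
\[
\CU(U,k,l,V)=\{(\mu,k-l,\nu):\mu\in U,\ \nu\in V,\ \sm^k(\mu)=\sm^l(\nu)\},
\]
where $U$ and $V$ are open sets on which $\sm^k$ and $\sm^l$, respectively, are defined and injective. In both groupoids, composable triples are multiplied by applying the group operation to their middle entries. Let $\ell:\F\to\mathbb Z$ be the homomorphism sending each $a\in\CL$ to $1$.

\begin{thm}[{\cite[Theorem 4.4]{CasK2}}]\label{thm:groupoid}
The map $\Theta(\mu,t,\nu)=(\mu,\ell(t),\nu)$ is an isomorphism of topological groupoids from $\F\ltimes_\vp\partial E$ onto $\Gamma(\partial E,\sm)$.
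\end{thm}

\begin{proof}
By Remark \ref{rem:same}, the two groupoids consist of the triples
\[
(\vp_\af(z),\af\bt^{-1},\vp_\bt(z))\qquad\text{and}\qquad(\vp_\af(z),|\af|-|\bt|,\vp_\bt(z)),
\]
respectively, where $\af,\bt$ are words in $\CL$ and $z\in U_{\af^{-1}}\cap U_{\bt^{-1}}$. So $\Theta$ is a surjective homomorphism. Suppose that $(\af,\bt,z)$ and $(\af',\bt',z')$ give the same element of $\Gamma(\partial E,\sm)$, with $m=|\af'|-|\af|\ge0$. Then $\af'=\af\gamma$ and $\bt'=\bt\gamma$, where $\gamma$ labels the first $m$ edges of $z$. Hence $\af'\bt'^{-1}=\af\bt^{-1}$, and $\Theta$ is injective.

Fix $\af,\bt$ and let $z$ range over an open set $O\subseteq U_{\af^{-1}}\cap U_{\bt^{-1}}$. The subsets of $\F\ltimes_\vp\partial E$ obtained in this way form a basis, and their images are the open sets $\CU(\vp_\af(O),|\af|,|\bt|,\vp_\bt(O))$. Each $\CU(U,k,l,V)$ is the union of these images for $|\af|=k$, $|\bt|=l$ and $O=\vp_\af^{-1}(U)\cap\vp_\bt^{-1}(V)$. So $\Theta$ is a homeomorphism.
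\end{proof}

For the converse we use the system constructed in \cite{CasK2}, which follows \cite{BCGW}.

\begin{thm}[{\cite[Theorem 5.1]{CasK2}}]\label{thm:converse}
Let $X$ be the Stone dual of a Boolean algebra, and let $\rho_t:V_{t^{-1}}\to V_t$ be a semi-saturated orthogonal partial action of $\F$ on $X$ with $V_a$ clopen for each $a\in\CL$. Then there is a system $(\CB,\CL,\theta,\CI_a)$, with $\CI_a=\theta_a(\CB)$, whose boundary path space is equivariantly homeomorphic to $X$. Consequently $C_0(X)\rtimes_{\hat\rho}\F\cong C^*(\CB,\CL,\theta,\CI_a)$.
\end{thm}

\begin{proof}
Let $\CB$ be the algebra of compact open subsets of $X$, and put $\theta_a(A)=\rho_a^{-1}(A\cap V_a)$. Then $\CI_a=\theta_a(\CB)$ is the ideal of compact open subsets of $V_{a^{-1}}$. Identifying $E^0$ with $X$, the edges are the pairs $(a,x)$ with $x\in V_{a^{-1}}$, and $r(a,x)=\rho_a(x)$. So each point of $V=\bigsqcup_aV_a$ is the range of exactly one edge, and no other point of $F^0$ is the range of an edge.

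A compact open subset of $V$ is clearly regular. Conversely, if $A$ is regular, then $B=A\setminus\bigcup_{a\in\Delta_A}V_a$ belongs to $\CB$ and $\Delta_B=\emptyset$, so $B=\emptyset$ and $A\subseteq V$. By Lemma \ref{lem:regular}, the singular vertices are therefore the points of $X\setminus V$. It follows that each point of $X$ is the range of exactly one boundary path.

Under the bijection $r:\partial E\to X$, the preimage of $A\in\CB$ is the compact open set $\CN(A)$. So $r$ is continuous and proper, hence a homeomorphism. Finally, $r\circ\vp_a=\rho_a\circ r$, with equal domains. Both actions are semi-saturated, so $r$ is equivariant. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
F.~Abadie.
\newblock On partial actions and groupoids.
\newblock {\em Proc. Amer. Math. Soc.}, 132(4):1037--1047, 2004.

\bibitem{BP}
T.~Bates and D.~Pask.
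\newblock $C^*$-algebras of labelled graphs.
\newblock {\em J. Operator Theory}, 57(1):207--226, 2007.

\bibitem{BCGW}
G.~Boava, G.~G. de~Castro, D.~Gon\c{c}alves, and D.~W. van Wyk.
\newblock Leavitt path algebras of labelled graphs.
\newblock arXiv:2106.06036, 2021.

\bibitem{BCM}
G.~Boava, G.~G. de~Castro, and F.~de~L. Mortari.
\newblock $C^*$-algebras of labelled spaces and their diagonal $C^*$-subalgebras.
\newblock arXiv:1605.06460, 2016.

\bibitem{CaK}
T.~M. Carlsen and E.~J. Kang.
\newblock Gauge-invariant ideals of $C^*$-algebras of Boolean dynamical systems.
\newblock {\em J. Math. Anal. Appl.}, 488(1):124037, 2020.

\bibitem{CL}
T.~M. Carlsen and N.~S. Larsen.
\newblock Partial actions and KMS states on relative graph $C^*$-algebras.
\newblock arXiv:1311.0912, 2013.

\bibitem{COP}
T.~M. Carlsen, E.~Ortega, and E.~Pardo.
\newblock $C^*$-algebras associated to Boolean dynamical systems.
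\newblock {\em J. Math. Anal. Appl.}, 450(1):727--768, 2017.

\bibitem{CK}
J.~Cuntz and W.~Krieger.
\newblock A class of $C^*$-algebras and topological Markov chains.
\newblock {\em Invent. Math.}, 56(3):251--268, 1980.

\bibitem{CasK1}
G.~G. de~Castro and E.~J. Kang.
\newblock Boundary path groupoids of generalized Boolean dynamical systems and their $C^*$-algebras.
\newblock arXiv:2106.09366, 2021.

\bibitem{CasK2}
G.~G. de~Castro and E.~J. Kang.
\newblock $C^*$-algebras of generalized Boolean dynamical systems as partial crossed products.
\newblock arXiv:2202.02008, 2022.

\bibitem{CW}
G.~G. de~Castro and D.~W. van Wyk.
\newblock Labelled space $C^*$-algebras as partial crossed products and a simplicity characterization.
\newblock arXiv:1909.04456, 2019.

\bibitem{E}
R.~Exel.
\newblock {\em Partial dynamical systems, Fell bundles and applications}, volume 224 of {\em Mathematical Surveys and Monographs}.
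\newblock American Mathematical Society, Providence, RI, 2017.

\bibitem{EL}
R.~Exel and M.~Laca.
\newblock Cuntz--Krieger algebras for infinite matrices.
\newblock {\em J. Reine Angew. Math.}, 512:119--172, 1999.

\bibitem{ELQ}
R.~Exel, M.~Laca, and J.~Quigg.
\newblock Partial dynamical systems and $C^*$-algebras generated by partial isometries.
\newblock {\em J. Operator Theory}, 47(1):169--186, 2002.

\bibitem{ES}
R.~Exel and B.~Steinberg.
\newblock Subshift semigroups.
\newblock arXiv:1908.08315, 2019.

\bibitem{K}
E.~J. Kang.
\newblock A generalized uniqueness theorem for generalized Boolean dynamical systems.
\newblock arXiv:2311.03673, 2023.

\bibitem{QR}
J.~Quigg and I.~Raeburn.
\newblock Characterisations of crossed products by partial actions.
\newblock arXiv:funct-an/9604001, 1996.

\bibitem{W}
S.~B.~G. Webster.
\newblock The path space of a directed graph.
\newblock arXiv:1102.1225, 2011.

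\bibitem{Z}
A.~Zhang.
\newblock Relative generalized Boolean dynamical system algebras.
\newblock arXiv:2507.02007, 2025.

\end{thebibliography}
\end{document}
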